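\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\vk}{\mathit{vk}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Maj}{\textsc{Majority}}
\newcommand{\Cred}{\textsc{Credential}}

\title{Replicability versus Differential Privacy: computational separations, without public-key cryptography}
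\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is replicable if two runs with the same coins, on independent samples, usually return the same output. Bun et al.\ (2023) showed that differentially private algorithms can be made replicable at a near-quadratic cost in samples. Their conversion is efficient if one-way functions do not exist, and no efficient conversion exists if rerandomizable public-key encryption does. Whether such a separation needs public-key cryptography has remained open.

We give two separations that do not use it. First, from any one-way permutation we build a task on $d$-bit records that a polynomial-time, purely private algorithm solves with $O(1/\eps)$ samples, while polynomial-time replicable algorithms need $d^{1/2-\eta}$ samples, for any fixed $\eta>0$. A similar gap, for approximate privacy, follows from any weakly regular one-way function. Second, in the random oracle model, any one-way function yields a task with an efficient private algorithm and no efficient replicable algorithm at all. The case of arbitrary one-way functions without a random oracle remains open.
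\end{abstract}

\section{Introduction}

The result of a statistical analysis should not depend too much on the particular sample it was given. Differential privacy~\cite{DMNS06} formalizes this by asking that one record have little effect on the \emph{distribution} of the output. Replicability~\cite{ILPS22,GKM21} asks that two analysts, who share a random seed but collect their data independently, obtain the very same output.

When running time is ignored, the two requirements are close: for tasks with a finite output space, each can be converted into the other with a polynomial change in sample size~\cite{GKM21,BGH23}. The conversion from replicability to privacy is efficient. The reverse conversion increases the sample size near-quadratically and uses \emph{correlated sampling}, which takes exponential time in general. Bun et al.~\cite{BGH23} showed that this step becomes efficient if one-way functions can be inverted. They also showed that, given rerandomizable public-key encryption, some task has an efficient private algorithm and no efficient replicable one.

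These two assumptions are far apart. For instance, even one-way permutations do not yield key agreement by black-box methods~\cite{IR89}. Is public-key cryptography required to separate the two notions, or does one-wayness suffice? The question arises from~\cite{BGH23}, and is stated as an open problem by Noivirt, Sorrell, and Tsfadia~\cite{NST26}.

\subsection{Our results and contributions}

Our main result is that one-way permutations rule out an efficient conversion. This is so even for pure privacy, and even if the conversion may increase the sample size by an arbitrary function in place of a square.

\begin{theorem}[Main theorem (Informal; see Theorem~\ref{thm:perm})]\label{inf:perm}
Assume one-way permutations exist, and fix $\eta>0$. There is a task on $d$-bit records that can be solved with $O(1/\eps)$ samples by a polynomial-time $\eps$-private algorithm, and with $O(1/\rho^2)$ samples by an inefficient $\rho$-replicable algorithm. Every polynomial-time replicable algorithm for it needs $\Omega(d^{1/2-\eta})$ samples.
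\end{theorem}

As a consequence, one-way permutations rule out efficient correlated sampling (Corollary~\ref{cor:cs}). If approximate privacy is enough, the assumption can be weakened to a class that contains all injective and all regular one-way functions.

\begin{theorem}[Informal; see Theorem~\ref{thm:reg}]\label{inf:reg}
Assume weakly regular one-way functions exist, and fix $\eta>0$. There is a task on $d$-bit records for which efficient private algorithms need $O(d^{\eta}/\eps)$ samples and efficient replicable algorithms need $\Omega(d^{1/2-\eta})$.
\end{theorem}

Some cryptographic assumption is needed for these gaps, by the conversion of~\cite{BGH23}. They are gaps in the \emph{sample complexity of efficient algorithms}, whereas the separation of~\cite{BGH23} excludes efficient replicable algorithms altogether. We obtain this stronger conclusion from arbitrary one-way functions, at the price of a random oracle.

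\begin{theorem}[Informal; see Theorem~\ref{thm:rom}]\label{inf:rom}
Assume one-way functions exist. With probability one over a random oracle, there is a task that has a polynomial-time private algorithm and no polynomial-time replicable algorithm.
\end{theorem}

\paragraph{Technical overview.}
The proof in~\cite{BGH23} uses a replicable algorithm to decide whether two ciphertexts hide the same bit. It needs to turn one ciphertext into many fresh ones, and one-way permutations offer no such operation. We use the replicable algorithm to predict hard-core bits instead.

Let $\varphi(z)\in\{\pm1\}$ be a hard-core bit of the preimage of $z$. There are $t$ random keys $\kappa_1,\dots,\kappa_t$, and each record shows a random subset of them. The task is to output $y_1,\dots,y_t$ such that $\sum_i\varphi(y_i\oplus\kappa_i)\ge C\sqrt t$. An algorithm that knows $\kappa_i$ can draw a uniform $y_i$ \emph{together with} its bit, by choosing the preimage first. It can therefore keep the best of a constant number of uniform candidates. The output has bounded density, and privacy follows easily.

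For the lower bound, call a key \emph{essential} if the algorithm's usual output becomes unlikely when that key is withheld from all records. A Fisher information argument shows that a replicable algorithm with $N$ samples has only $O(N)$ essential keys. If $\kappa_i$ is not essential, then the output lies in a short list that can be generated without $\kappa_i$. For each entry of that list, $y_i\oplus\kappa_i$ is a uniformly random challenge, so its bit is unpredictable. Hence the inessential keys contribute only noise of order $\sqrt t$, and the task forces $N=\Omega(\sqrt t)$.

For Theorem~\ref{inf:rom}, each record is a signed message, and the task is to prove knowledge of one. The proof is statistically independent of which signed message was used, which gives privacy. Yet two runs that output the same proof must have used the same message, although their samples have no message in common.

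\subsection{Related Work}

\paragraph{Replicability and privacy.}
The closest work is~\cite{BGH23}. Kalavasis, Karbasi, Velegkas, and Zhou~\cite{KKVZ24} convert purely private PAC learners into replicable ones, in time exponential in the representation dimension.\footnote{The overview in~\cite{KKVZ24} describes the separation of~\cite{BGH23} as following from one-way functions. That separation assumes rerandomizable public-key encryption; see~\cite{BGH23,NST26}.} Parities, a standard example of an efficiently privately learnable class, were shown to be efficiently replicably learnable in~\cite{NST26}. Our tasks, like that of~\cite{BGH23}, are general statistical tasks and not PAC learning problems.

\paragraph{Techniques.}
Correlating an output with score functions is the idea behind fingerprinting lower bounds~\cite{BUV14,DSSUV15}. Ullman~\cite{Ull13} proved lower bounds for efficient private algorithms from one-way functions in which, as in Theorem~\ref{inf:perm}, the instance grows with the sample bound. Our purely private algorithm is modelled on the halfspace randomizer of Duchi, Jordan, and Wainwright~\cite{DJW13}. The hashing in Section~\ref{sec:reg} follows~\cite{GKL93,HILL99}. The proof system in Section~\ref{sec:cred} is the three-coloring protocol of~\cite{GMW91} under the Fiat--Shamir transform~\cite{FS86}, with witnesses extracted from oracle queries as in~\cite{Pas03}. Proving possession of a signature anonymously is familiar from group signatures~\cite{BMW03}.

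\section{Preliminaries}

All objects are indexed by a security parameter $\lambda$, and asymptotics refer to $\lambda\to\infty$. A quantity is \emph{negligible} if it is $\lambda^{-\omega(1)}$. The \emph{density} of a distribution on a finite set is taken with respect to the uniform distribution.

\begin{definition}[Statistical task~\cite{BGH23}]
A task is a family of distributions $D$ over records, each with a set $V_D$ of valid outputs. An algorithm \emph{solves it with failure probability $\beta$} if, for each $D$ in the family, its output on i.i.d.\ samples from $D$ lies in $V_D$ with probability at least $1-\beta$.
\end{definition}

\begin{definition}[Differential privacy~\cite{DMNS06}]
An algorithm $M$ is \emph{$(\eps,\delta)$-private} if $\Pr[M(S)\in O]\le e^\eps\Pr[M(S')\in O]+\delta$ for all sets $O$ and all inputs $S,S'$ that differ in one record. It is \emph{$\eps$-private} if $\delta=0$. We always take $\eps\le1$.
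\end{definition}

\begin{definition}[Replicability~\cite{ILPS22}]
An algorithm $\cA$ with $N$ samples and coins $r$ is \emph{$\rho$-replicable} if $\Pr[\cA(S;r)=\cA(S';r)]\ge1-\rho$ for every $D$, where $S,S'\sim D^N$ are independent.
\end{definition}

Our lower bounds concern the probability of agreeing on a valid output,
\[
\agr(\cA,D)=\Pr_{S,S',r}\bigl[\cA(S;r)=\cA(S';r)\in V_D\bigr].
\]
A $\rho$-replicable algorithm with failure probability $\beta'$ has $\agr(\cA,D)\ge1-\rho-\beta'$ for all $D$ in the task. We use three standard results.

\begin{itemize}
\item \emph{Correlated sampling}~\cite{Hol07}. There is an inefficient procedure that, given a distribution $\mu$ on a finite set and random coins, outputs a sample from $\mu$. Its outputs on $\mu$ and $\mu'$ with the same coins differ with probability at most $2\tv(\mu,\mu')$.
\item \emph{Advanced composition}~\cite{DRV10}. For $\eps_0\le1$ and $\delta>0$, running $t$ algorithms that are each $\eps_0$-private is $(\eps_0\sqrt{2t\ln(1/\delta)}+2t\eps_0^2,\ \delta)$-private.
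\item \emph{Stable selection}~\cite{BNS16}. There is a polynomial-time $(\eps,\delta)$-private algorithm on $O(\log(1/\delta)/\eps)$ strings that always outputs $\bot$ or one of its inputs. If all inputs are equal, it outputs that string with probability at least $1-\delta$.
\end{itemize}

A polynomial-time function $f$ on $\bits^\lambda$ is \emph{one-way} if polynomial-size circuits find a preimage of $f(w)$, for uniform $w$, with only negligible probability. Following~\cite{YGLW15}, it is \emph{weakly regular} if there are a constant $c$ and a cutoff $j=j(\lambda)$ such that, for uniform $w$,
\[
\Pr\bigl[|f^{-1}(f(w))|\ge2^j\bigr]\text{ is negligible,}\qquad
\Pr\bigl[2^{j-1}\le|f^{-1}(f(w))|<2^j\bigr]\ge\lambda^{-c}.
\]
If $j$ is not efficiently computable, our algorithm receives it as advice.

\begin{definition}[Hidden function]
Let $G$ be the set of bit strings of some length $\poly(\lambda)$. A function $\varphi\colon G\to[-1,1]$, not necessarily efficient, is \emph{hidden} if for every polynomial $p$ the maximum of $|\E_{z\in G}[T(z)\varphi(z)]|$ over circuits $T\colon G\to\bits$ of size $p(\lambda)$ is negligible.
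\end{definition}

\begin{lemma}\label{lem:gl}
Let $F_h\colon\bits^\lambda\to\bits^\lambda$ be a polynomial-time family indexed by strings $h$ of polynomial length, and let $\cW$ be a set of pairs $(h,w)$. Suppose that every polynomial-size circuit $I$ has negligible
\[
\Pr_{h,w}\bigl[(h,w)\in\cW\text{ and }I(h,F_h(w))=w\bigr].
\]
Suppose also that, for all $h$ and $v$, at most $B$ strings $w$ have $(h,w)\in\cW$ and $F_h(w)=v$, where $B\ge1$. Then the following function of $h$, $s,v\in\bits^\lambda$ and $b\in\bits$ is hidden:
\[
\varphi(h,s,v,b)=\frac1B\sum_{w:\ (h,w)\in\cW,\ F_h(w)=v}(-1)^{\langle w,s\rangle+b}.
\]
\end{lemma}
\begin{proof}
Clearly $|\varphi|\le1$. Given $T$, let $g_{h,v}(s)=(T(h,s,v,0)-T(h,s,v,1))/2$. Since $v$ and $w$ have the same length,
\[
\E[T\varphi]=\frac1B\,\E_{h,w}\Bigl[\one_{\cW}(h,w)\;\E_s\bigl[g_{h,F_h(w)}(s)(-1)^{\langle w,s\rangle}\bigr]\Bigr].
\]
Suppose this has absolute value at least $\gamma=1/\poly(\lambda)$ for infinitely many $\lambda$. Then at least a $\gamma/2$ fraction of all pairs lie in $\cW$ and have an inner expectation of absolute value at least $\gamma/2$. The Goldreich--Levin algorithm~\cite{GL89}, with oracle access to $g_{h,v}$, lists all $w$ with such a correlation, in time $\poly(\lambda/\gamma)$ and with probability at least $1/2$. Outputting a random entry of the list contradicts the hypothesis.
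\end{proof}

\section{Impossibility Results}

\subsection{A Majority of Hidden Bits}

Fix a constant $\beta\in(0,1)$, an integer $a\ge1$, and a hidden function $\varphi$ on $G$. Put $t=\lambda^a$ and $C=4/\sqrt\beta$.

\begin{definition}[The task $\Maj(\varphi)$]
Records are elements of $(G\cup\{\bot\})^t$. For each $\kappa\in G^t$ and each $\theta\in(0,1]^t$ with $\sum_i\theta_i\ge t/3$, the task contains the distribution $D_{\kappa,\theta}$ whose coordinates are independent, the $i$-th being $\kappa_i$ with probability $\theta_i$ and $\bot$ otherwise. Its valid outputs are the $y\in G^t$ with
\[
\sum_{i=1}^t\varphi(y_i\oplus\kappa_i)\ge C\sqrt t.
\]
\end{definition}

\begin{theorem}\label{thm:lb}
Let $\cA$ be a polynomial-size circuit family that uses $N\le\beta^{5/2}\sqrt t/(128\pi^2)$ samples. For all large $\lambda$, some distribution $D$ of $\Maj(\varphi)$ has $\agr(\cA,D)\le\beta$.
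\end{theorem}

We may assume that $\cA$ always outputs an element of $G^t$. Choose the coins $r$ and the keys $\kappa$ uniformly. Choose $u$ uniformly in $(0,\pi/2)^t$, and put $\theta_i=\sin^2u_i$. A sample is described by a \emph{mask} $Z\in\bits^{N\times t}$ with independent entries of mean $\E Z_{\ell i}=\theta_i$: record $\ell$ shows $\kappa_i$ exactly when $Z_{\ell i}=1$. For fixed $r$ and $\kappa$, define
\[
g_y(u)=\Pr_Z[\cA\text{ outputs }y].
\]
This is a smooth function on $[0,\pi/2]^t$. Let $u^i$ be $u$ with its $i$-th coordinate set to $0$, which withholds $\kappa_i$ from every record. The first lemma says that withholding a typical key has little effect. It makes no computational assumption.

\begin{lemma}\label{lem:fisher}
For all $r$ and $\kappa$, we have $\E_u\sum_i\sum_y\bigl(g_y(u)-g_y(u^i)\bigr)^2\le\pi^2N$.
\end{lemma}
\begin{proof}
At an interior point $u$, differentiating the probability of each mask gives
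\[
\partial_ig_y(u)=\E_Z\bigl[\one\{\cA\text{ outputs }y\}\,s_i\bigr],\qquad
s_i=\frac{2}{\sin u_i\cos u_i}\sum_{\ell=1}^N(Z_{\ell i}-\theta_i).
\]
The $s_i$ are independent, with mean $0$ and variance $4N$. Bessel's inequality gives $\sum_i(\partial_ig_y)^2\le4Ng_y$. Summing over $y$, we get $\sum_{i,y}(\partial_ig_y)^2\le4N$. By Cauchy--Schwarz,
\[
\bigl(g_y(u)-g_y(u^i)\bigr)^2\le\frac\pi2\int_0^{\pi/2}(\partial_ig_y)^2\,du_i=\frac{\pi^2}{4}\,\E_{u_i}(\partial_ig_y)^2.
\]
Summing over $i$ and $y$ and averaging over $u$ proves the lemma.
\end{proof}

Let $Y$ and $Y'$ be the outputs on two independent masks with parameter $u$. For each $i$, draw $t$ further independent masks with parameter $u^i$, and let $L_i$ be the set of outputs on these masks. All runs use the same $r$ and $\kappa$. Define
\[
M=\bigl|\{i:Y\notin L_i\}\bigr|,\qquad \xi_i=\one\{Y\in L_i\}\,\varphi(Y_i\oplus\kappa_i).
\]
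Since $\varphi\le1$,
\begin{equation}\label{eq:split}
\sum_i\varphi(Y_i\oplus\kappa_i)\le M+\sum_i\xi_i.
\end{equation}
We bound the two terms in turn.

\begin{lemma}\label{lem:few}
For every $\tau\in(0,1)$, we have $\E\bigl[M\cdot\one\{g_Y(u)\ge\tau\}\bigr]\le4\pi^2N/\tau^2+te^{-\tau t/2}$.
\end{lemma}
\begin{proof}
Condition on $r,\kappa,u$ and $Y$, with $g_Y(u)\ge\tau$. The number of $i$ with $g_Y(u^i)<\tau/2$ is at most
\[
\frac4{\tau^2}\sum_i\sum_y\bigl(g_y(u)-g_y(u^i)\bigr)^2.
\]
For every other $i$, the list $L_i$ misses $Y$ with probability at most $(1-\tau/2)^t$. Now average, and apply Lemma~\ref{lem:fisher}.
\end{proof}

\begin{lemma}\label{lem:noise}
We have $\E\bigl[(\sum_i\xi_i)^2\bigr]\le t+o(1)$.
\end{lemma}
\begin{proof}
The diagonal terms contribute at most $t$. Let $i\ne j$, and fix everything except $\kappa_i$: the coins, the vector $u$, the other keys and all the masks. The masks that define $L_i$ never show $\kappa_i$, so $L_i$ is now a fixed set of at most $t$ strings. Moreover,
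\[
\xi_i\xi_j=\sum_{y\in L_i}\varphi(y_j\oplus\kappa_j)\cdot\one\{Y=y\text{ and }y\in L_j\}\cdot\varphi(y_i\oplus\kappa_i).
\]
Consider the term of one $y$. Its first factor is a constant in $[-1,1]$, which we never need to compute. The string $z=y_i\oplus\kappa_i$ is uniform in $G$. The second factor equals $T(z)$ for the following circuit $T$, in which $y$ and the fixed data are hard-wired: recover $\kappa_i=y_i\oplus z$, and run $\cA$ on $t+1$ masks to compute $Y$ and $L_j$.

The size of $T$ is bounded by one polynomial, whatever data were fixed. As $\varphi$ is hidden, the term has expectation at most $\nu$ in absolute value, for one negligible function $\nu$. So the off-diagonal terms contribute at most $t^3\nu=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Put $\tau=\beta/4$. If $Y=Y'$ and this output is valid, then by~\eqref{eq:split} one of three events occurs.
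\begin{enumerate}
\item $Y'=Y$ and $g_Y(u)<\tau$. Given $r,\kappa,u$ and $Y$, the probability that $Y'=Y$ is $g_Y(u)$. So this event has probability at most $\tau=\beta/4$.
\item $g_Y(u)\ge\tau$ and $M\ge C\sqrt t/2$. By Lemma~\ref{lem:few} and Markov's inequality, this has probability at most $8\pi^2N/(\tau^2C\sqrt t)+o(1)\le\beta/4+o(1)$.
\item $\sum_i\xi_i\ge C\sqrt t/2$. By Lemma~\ref{lem:noise}, this has probability at most $4/C^2+o(1)=\beta/4+o(1)$.
\end{enumerate}
The $\theta_i$ are independent with mean $1/2$, so $D_{\kappa,\theta}$ belongs to the task with probability $1-o(1)$. Conditioned on this, the average of $\agr(\cA,D_{\kappa,\theta})$ is at most $3\beta/4+o(1)$.
\end{proof}

\subsection{Proving Possession of a Signature}\label{sec:cred}

One-way functions yield a stateless signature scheme, with deterministic verification, that is unforgeable under chosen-message attack~\cite{Rom90,Gol04}. Fix such a scheme for $\lambda$-bit messages. It does not use the random oracle.

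Call $(m,\sigma)$ a \emph{witness} for a verification key $\vk$ if $\sigma$ is a valid signature of $m$ under $\vk$. The standard reduction to three-coloring gives a graph $\Gamma_{\vk}$ without isolated vertices, together with polynomial-time maps from witnesses to proper colorings and from proper colorings to witnesses. The graph has at most $k=\poly(\lambda)$ vertices. We list its edges, with repetitions, so that the list has a fixed length $E=\poly(\lambda)$ that is a power of two. Put $R=2E\lambda$.

For each $\lambda$, disjoint parts of the random oracle define two independent random functions. The function $\Com$ maps $\{1,2,3\}\times\bits^{4\lambda}$ to $\bits^\lambda$. The function $\Ch$ maps each input to $R$ positions in the edge list. At a polynomial cost, we may assume that algorithms read each value of these functions in full.

A \emph{proof} for $\vk$ is generated from a proper coloring $\chi$ as follows.
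\begin{enumerate}
\item For each round $\ell\in[R]$, let $\chi_\ell$ be $\chi$ with the three colors permuted at random. For each vertex $v$, draw $z_{\ell v}\in\bits^{4\lambda}$ and put $c_{\ell v}=\Com(\chi_\ell(v),z_{\ell v})$.
\item Compute the edges $(e_1,\dots,e_R)=\Ch(\vk,c)$.
\item Output $c$, and the opening $(\chi_\ell(v),z_{\ell v})$ for each $\ell$ and each endpoint $v$ of $e_\ell$.
\end{enumerate}
A proof is \emph{accepted} if, for every $\ell$, the openings of the endpoints of $e_\ell$ match $c$ and show different colors.

\begin{definition}[The task $\Cred$]
Records are triples $(\vk,m,\sigma)$. The task contains each distribution whose records all have the same $\vk$ and all carry a witness for it. The valid outputs are the pairs $(\vk,\Pi)$ in which $\Pi$ is an accepted proof for this $\vk$.
\end{definition}

\begin{theorem}\label{thm:lbrom}
With probability one over the oracle, the following holds for every probabilistic polynomial-time oracle algorithm $\cA$. For all large $\lambda$, some distribution $D$ of $\Cred$ has $\agr(\cA,D)\le1/\lambda$.
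\end{theorem}
\begin{proof}
Fix $\cA$. Generate a key pair, and let $D$ be the law of $(\vk,m,\sigma)$, where $m$ is uniform and $\sigma$ is an honest signature of $m$. Run $\cA$ with the same coins on two independent samples, and let each run end by verifying its own output. Each run uses $N=\poly(\lambda)$ samples and at most $Q=\poly(\lambda)$ queries. We show that agreement on a valid output has negligible probability, taken also over the oracle and the key pair.

When a run first queries $\Ch$ at some $(\vk,c)$, we \emph{extract} a partial coloring for each round $\ell$. Vertex $v$ receives color $b$ if this run has already made a query $\Com(b,z)$ with answer $c_{\ell v}$; we use the first such query. An edge is \emph{satisfied} if its endpoints receive two different colors. The round is \emph{complete} if all edges are satisfied. Consider four bad events.
\begin{enumerate}
\item Two distinct inputs to $\Com$, queried in either run, have the same value.
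\item In some run, a query to $\Com$ that is new to that run returns a string that occurred as a commitment in an earlier query of that run to $\Ch$.
\item In some run, a new query to $\Ch$ has at least $R/2$ incomplete rounds, but the returned edge $e_\ell$ is satisfied in every round $\ell$.
\item The two samples have a message in common.
\end{enumerate}
Events 1 and 4 have probability at most $2Q^22^{-\lambda}$ and $N^22^{-\lambda}$. Each run, viewed alone, receives a fresh uniform answer to every new query. So events 2 and 3 have probability at most $2Q^2Rk2^{-\lambda}$ and $2Q(1-1/E)^{R/2}\le2Qe^{-\lambda}$.

Suppose that no bad event occurs and that both runs output the same accepted proof, with commitments $c$. In each run, every opening in the proof has been queried. As event 2 fails, this happened before the first query to $\Ch(\vk,c)$. As event 1 fails, the opened colors equal the extracted ones, so every $e_\ell$ is satisfied. As event 3 fails, more than $R/2$ rounds are complete in each run.

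Hence some round is complete in both runs. The two extracted colorings of that round coincide, since event 1 fails, and so they yield the same witness $(m^*,\sigma^*)$. As event 4 fails, $m^*$ is absent from the sample of at least one run. In that run, extraction has produced a signature on a new message.

This has negligible probability. Indeed, a forger can request $N$ signatures, simulate one run while sampling the oracle lazily, and try the witness of every complete round.

We have shown that the expectation of $\agr(\cA,D)$ over the oracle and the key pair is at most $\lambda^{-3}$ for large $\lambda$. By Markov's inequality, its average over key pairs exceeds $1/\lambda$ for at most a $\lambda^{-2}$ fraction of oracles. The Borel--Cantelli lemma and a union over the countably many algorithms finish the proof.
\end{proof}

\section{Algorithmic Results: Solving the Tasks Privately}

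We now give private algorithms for the tasks above. Privacy must hold on all inputs, including those that do not come from a distribution of the task. We keep the constants $\beta$, $a$ and $C$, and $t=\lambda^a$.

\subsection{From One-Way Permutations}

Let $f$ be a one-way permutation of $\bits^\lambda$. On $G=\bits^{2\lambda+1}$, define
\[
\varphi(s,v,b)=(-1)^{\langle f^{-1}(v),s\rangle+b}.
\]
This function is hidden, by Lemma~\ref{lem:gl} with empty $h$ and $B=1$. It takes the values $\pm1$ equally often. By drawing $w,s,b$ and putting $z=(s,f(w),b)$, one obtains a uniform $z\in G$ together with $\varphi(z)$.

\begin{theorem}\label{thm:perm}
For this $\varphi$ and all large $\lambda$, the task $\Maj(\varphi)$ is solved with failure probability $\beta$ by
\begin{enumerate}
\item a polynomial-time $\eps$-private algorithm with $O_\beta(1/\eps)$ samples;
\item an inefficient $\rho$-replicable algorithm with $O_\beta(1/\rho^2)$ samples.
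\end{enumerate}
Every polynomial-size $\rho$-replicable algorithm with failure probability $\beta'<1-\rho-\beta$ needs $\Omega_\beta(\sqrt t)$ samples.
\end{theorem}

Records have length $d=\Theta(\lambda^{a+1})$, so $\sqrt t=\Theta(d^{1/2-1/(2a+2)})$. Taking $a$ large gives Theorem~\ref{inf:perm}. The lower bound is Theorem~\ref{thm:lb}, and it remains to prove the two upper bounds.

Let $\gamma\in[\beta/8,\beta/4]$ be a power of $1/2$. Let $p$ be half the probability that a standard Gaussian exceeds $4C$, and put $K=\lceil\ln(1/\gamma)/p\rceil$. These constants depend only on $\beta$. We take the sample size $n$ to be a power of two.

\begin{algorithm}[htbp]
\caption{\textsc{Best-Candidate}}\label{alg:best}
\begin{algorithmic}[1]
\Require records $S=(x^1,\dots,x^n)$
\State With probability $\gamma$, return a uniform element of $G^t$.
\State Choose a uniformly random record $x$ of $S$, and put $I=\{i:x_i\ne\bot\}$.
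\For{each of $K$ independent trials}
\State For $i\in I$, draw a uniform $z_i\in G$ together with $\varphi(z_i)$, and put $y_i=x_i\oplus z_i$.
\State For $i\notin I$, draw a uniform $y_i\in G$.
\State Give the candidate $y$ the score $\sum_{i\in I}\varphi(z_i)$.
\EndFor
\State Return the first candidate of largest score.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Accuracy]\label{lem:acc}
For all large $\lambda$ and all $n$, Algorithm~\ref{alg:best} has failure probability at most $\beta$.
\end{lemma}
\begin{proof}
The chosen record has law $D_{\kappa,\theta}$, so $|I|\ge t/4$ with probability $1-o(1)$. Condition on such an $I$. Each score is a sum of $|I|$ independent uniform signs, and $2C\sqrt t\le4C\sqrt{|I|}$. By the central limit theorem, a score reaches $2C\sqrt t$ with probability at least $p$. The best score therefore falls short with probability at most $(1-p)^K\le\gamma$.

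The selection ignores the coordinates outside $I$, so they contribute at most $t$ further independent uniform signs. By Chebyshev's inequality, their sum is below $-C\sqrt t$ with probability at most $1/C^2$. Including the first step, the failure probability is at most $2\gamma+1/C^2+o(1)\le\beta$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $\mu_S$ be the output density of Algorithm~\ref{alg:best}. The algorithm is $K/(\gamma n)$-private. For every distribution $D$ over records, independent $S,S'\sim D^n$ satisfy $\E\,\tv(\mu_S,\mu_{S'})\le\sqrt{K/(2n)}$.
\end{lemma}
\begin{proof}
Let $q_x$ be the density of the selected candidate when record $x$ is chosen. It is one of $K$ uniformly distributed candidates, so $0\le q_x\le K$. We have
\[
\mu_S=\gamma+\frac{1-\gamma}{n}\sum_{\ell=1}^nq_{x^\ell}.
\]
This is at least $\gamma$ everywhere, and replacing one record changes it by at most $K/n$. The privacy claim follows. For uniform $y$ we have $\E_y\,q_x(y)^2\le K$. By independence of the records, $\E_y\E_{S,S'}(\mu_S(y)-\mu_{S'}(y))^2\le2K/n$. Cauchy--Schwarz gives the second claim.
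\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
For the first item, run Algorithm~\ref{alg:best} with $n\ge K/(\gamma\eps)$. For the second, apply correlated sampling to $\mu_S$ with $n\ge2K/\rho^2$. Lemmas~\ref{lem:acc} and~\ref{lem:stab} give the guarantees.
\end{proof}

\begin{corollary}\label{cor:cs}
If one-way permutations exist, then no polynomial-time randomized algorithm, taking a sampling circuit as input, has both of the following properties. Its output is within total variation distance $0.01$ of the law of the circuit. On two circuits whose laws are at distance $\Delta$, its outputs with the same coins differ with probability at most $O(\Delta)+0.01$.
\end{corollary}
\begin{proof}
Take $\beta=0.1$, and apply such an algorithm to the circuit that runs Algorithm~\ref{alg:best} on $S$. For a large constant $n$, the result is $0.1$-replicable and has failure probability at most $0.11$. This contradicts Theorem~\ref{thm:lb}.
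\end{proof}

\subsection{From Weakly Regular One-Way Functions}\label{sec:reg}

\begin{theorem}\label{thm:reg}
Let $f$ be a weakly regular one-way function with constant $c$. There is a hidden function $\varphi$ such that, for every large enough integer $a$ and all large $\lambda$, the task $\Maj(\varphi)$ is solved with failure probability $\beta$ by a polynomial-time $(\eps,\delta)$-private algorithm with $O_\beta(\lambda^{c+5/2}/\eps)$ samples and negligible $\delta$. The lower bound $\Omega_\beta(\sqrt t)$ of Theorem~\ref{thm:perm} holds for this task.
\end{theorem}

Neither $\varphi$ nor the number of samples depends on $a$, so taking $a$ large gives Theorem~\ref{inf:reg}. We first construct $\varphi$, with a sampler that replaces the one for permutations.

\begin{lemma}\label{lem:sampler}
Put $B=16\lambda$ and $\Delta=1/(2B\lambda^c)$. For large $\lambda$, there are a hidden function $\varphi$ of mean zero on a set $G$, and a polynomial-time samplable distribution $P$ on $G$, such that $\E_P\varphi\ge\Delta$ and $P$ is at negligible total variation distance from a distribution $P'$ of density at most $4B$.
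\end{lemma}
\begin{proof}
Let $j$ be the cutoff of $f$; one-wayness forces $j\le\lambda$. Let $W^+$ be the set of $w$ with $|f^{-1}(f(w))|<2^j$, and let $W\subseteq W^+$ consist of those with $|f^{-1}(f(w))|\ge2^{j-1}$. Let $h=(h_1,h_2)$ be two independent, $2\lambda$-wise independent hash functions, with $\lambda-j$ and $j$ output bits. We use truncated random polynomials over binary fields, so $h$ is a uniform bit string. Put
\[
F_h(w)=\bigl(h_1(f(w)),\,h_2(w)\bigr)\in\bits^\lambda.
\]
Call $h$ \emph{balanced} if every string has at most $B$ preimages in $W^+$ under $F_h$.

\emph{Almost all $h$ are balanced.} Let $X$ be a sum of $2\lambda$-wise independent variables in $[0,1]$, with $\E X\le\mu$. Expand $X^{2\lambda}$ and bound repeated factors by $1$. Each successive index is either one of at most $2\lambda$ repeats or a new index, and new indices contribute at most $\mu$ in total. Hence $\E X^{2\lambda}\le(\mu+2\lambda)^{2\lambda}$, and $\Pr[X\ge2(\mu+2\lambda)]\le2^{-2\lambda}$.

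Apply this first to $X=2^{-j}|\{w\in W^+:h_1(f(w))=v_1\}|$, written as a sum over the images of $f$, with $\mu=1$. Except with probability $2^{-\lambda}$, every $v_1$ receives at most $6\lambda2^j$ elements of $W^+$. Fix such an $h_1$, and apply the bound to the number of these elements with a given value of $h_2$, with $\mu=6\lambda$. It follows that $h$ is balanced except with probability $2^{1-\lambda}$.

\emph{The hidden function.} Let $\cW$ consist of the pairs with $h$ balanced and $w\in W$. Suppose a circuit $I$ recovers $w$ from $(h,F_h(w))$, with $(h,w)\in\cW$, with probability $\gamma'$. Given an image $y$ of $f$, draw $h$ and a uniform $v_2\in\bits^j$, and run $I$ on $(h,(h_1(y),v_2))$. For fixed $(h,w)\in\cW$, the event that $y=f(w)$ and $v_2=h_2(w)$ has probability at least $2^{j-1-\lambda}2^{-j}=2^{-\lambda}/2$. The events that $I$ outputs different strings $w$ are disjoint. So we invert $f$ with probability at least $\gamma'/2$, and $\gamma'$ is negligible. Lemma~\ref{lem:gl} now gives a hidden $\varphi$. It has mean zero because flipping $b$ changes its sign.

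\emph{The sampler.} Let $P$ be the law of $(h,s,F_h(w),\langle w,s\rangle)$ for uniform $h,s,w$. In $\E_P\varphi$, the term of each preimage $w'\ne w$ averages to zero over $s$. Therefore $\E_P\varphi=\Pr[(h,w)\in\cW]/B\ge\Delta$. To obtain $P'$, condition on $h$ being balanced and $w\in W^+$. This event fails with negligible probability $\zeta$, and $P'$ has density at most $2B/(1-\zeta)\le4B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The lower bound is Theorem~\ref{thm:lb}. Let $\alpha$ be a power of $1/2$ between $6C/(\Delta\sqrt t)$ and twice this value. For large $a$ we have $\alpha\le1/2$. The algorithm treats each $i\in[t]$ independently. With probability $\alpha$ it chooses a uniformly random record $x$ and, if $x_i\ne\bot$, outputs $y_i=x_i\oplus z$ for a fresh $z\sim P$. In all other cases it outputs a uniform $y_i\in G$.

On a sample from $D_{\kappa,\theta}$, the variables $\varphi(y_i\oplus\kappa_i)$ are independent and lie in $[-1,1]$. Their means are at least $\alpha\theta_i\Delta$. Their sum thus has mean at least $2C\sqrt t$ and variance at most $t$, so the failure probability is at most $1/C^2\le\beta$.

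For privacy, first replace $P$ by $P'$. The density of $y_i$ is then at least $1-\alpha\ge1/2$, and replacing one of the $n$ records changes it by at most $4B\alpha/n$. So each coordinate is $\eps_0$-private, for
\[
\eps_0=\frac{8B\alpha}{n}\le\frac{96BC}{n\Delta\sqrt t}.
\]
By advanced composition, the whole output is $(\eps,2^{-\lambda})$-private for some $n=O(BC\sqrt\lambda/(\Delta\eps))=O_\beta(\lambda^{c+5/2}/\eps)$. Returning to $P$ moves the output law by at most $t\zeta$ in total variation. This adds the negligible amount $(1+e^\eps)t\zeta$ to $\delta$.
\end{proof}

\subsection{From One-Way Functions and a Random Oracle}

\begin{theorem}\label{thm:rom}
Assume one-way functions exist. With probability one over the oracle, $\Cred$ is solved for all large $\lambda$ by a polynomial-time $(\eps,\delta)$-private algorithm with $O(\lambda/\eps)$ samples, where $\delta$ and the failure probability are negligible. No polynomial-time $\rho$-replicable algorithm solves it with failure probability $\beta'$, for any constants with $\rho+\beta'<1$.
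\end{theorem}
\begin{proof}
The second statement is Theorem~\ref{thm:lbrom}. For the first, replace each record by its key $\vk$ if it carries a witness, and by $\bot$ otherwise. Run stable selection on these strings, with parameters $(\eps,2^{-\lambda})$. If it returns a key $\vk$, then some record carries a witness for $\vk$; generate a proof from the first such record, and output it with $\vk$. Otherwise output $\bot$. On a distribution of the task, this succeeds with probability at least $1-2^{-\lambda}$.

For privacy, note that each of the $3\cdot2^\lambda$ counts $|\{z:\Com(b,z)=c\}|$ is binomial with mean $2^{3\lambda}$. By the Chernoff bound and the Borel--Cantelli lemma, almost every oracle satisfies, for all large $\lambda$,
\[
\Pr_z[\Com(b,z)=c]\in(1\pm2^{-\lambda})\,2^{-\lambda}\qquad\text{for all }b\text{ and }c.
\]
Fix such an oracle, a key $\vk$, a proper coloring $\chi$ and an accepted proof $\Pi$. In each round, exactly one permutation of $\chi$ agrees with the two opened colors; call it $\chi_\ell$. The probability that $\chi$ generates $\Pi$ is
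\[
\prod_{\ell=1}^R\Bigl(\frac16\cdot2^{-8\lambda}\prod_{v\notin e_\ell}\Pr_z[\Com(\chi_\ell(v),z)=c_{\ell v}]\Bigr).
\]
This is within a factor $(1\pm2^{-\lambda})^{Rk}$ of a number that does not depend on $\chi$, and only accepted proofs are ever generated. So any two witnesses for $\vk$ give proof distributions at distance $\zeta=O(Rk2^{-\lambda})$. Sampling the permutations from fair coins can be done within the same error.

Consider the inefficient algorithm that always uses the lexicographically first witness for the selected key. It is a post-processing of stable selection, so it is $(\eps,2^{-\lambda})$-private. On every input, our algorithm is within distance $\zeta$ of it. Our algorithm is therefore $(\eps,\,2^{-\lambda}+(1+e^\eps)\zeta)$-private.
\end{proof}

\section{Discussion and Future Work}

Our results show that the efficient conversion of private algorithms into replicable ones already fails under one-wayness assumptions, with no trapdoor or rerandomization. Two parts of the original question remain.

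The first is to remove weak regularity from Theorem~\ref{thm:reg}. The lower bound needs only a hidden function. Regularity is used to bound the density in Lemma~\ref{lem:sampler}: an image with unusually many preimages would reveal the key it was shifted by. The second is to exclude \emph{all} polynomial sample sizes without either a random oracle or a public-key assumption. Theorem~\ref{thm:lb} does not do this, since its bound is smaller than the length of a record.

Finally, the validity of an output of $\Maj(\varphi)$ is defined through a function that is hard to compute. We do not know whether one-way permutations give a similar gap for PAC learning, where a hypothesis can be tested on fresh examples.

\end{document}
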